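\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\mm}{\mathbf{m}}
\renewcommand{\P}{\mathbb{P}}

\title[Fokker--Planck equations for time-changed Markov processes]{Necessary and sufficient conditions for well-posedness of time-change equations and Fokker--Planck equations}
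\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ generate a Markov process on a locally compact space. For every Borel coefficient $\sigma(t,x)\ge0$ and every fixed initial law, we show that the Fokker--Planck equation for $\sigma\A$ has a least solution if and only if the associated time-change equation is pathwise well-posed. In the absence of explosion, the least solution is the only one. For locally bounded coefficients which are continuous in time and satisfy a one-sided Osgood condition, this yields an explicit necessary and sufficient condition of Engelbert--Schmidt type. The Osgood condition is sharp. The results contain the existence and uniqueness theorem of D\"oring, Gonon, Pr\"omel and Reichmann, and dispense with its product structure, its Lipschitz condition and its boundedness or recurrence hypothesis.
\end{abstract}

\maketitle

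\section{Introduction}

Multiplying the generator $\A$ of a Markov process $M$ by a coefficient $\sigma(t,x)\ge0$ should only alter the speed at which the paths of $M$ are traversed. One therefore expects the Fokker--Planck equation
\begin{equation}\label{FP}
 \int_E f\dd p_t-\int_E f\dd\mu_0=\int_0^t\int_E\sigma(r,x)\A f(x)\,p_r(\mathrm{d}x)\dd r,\qquad t\in[0,t_0],\ f\in\D,
\end{equation}
to be governed by the scalar time-change equation
\begin{equation}\label{TC}
 \tau(t)=\int_0^t\sigma(r,M_{\tau(r)})\dd r,\qquad t\in[0,t_0].
\end{equation}
We prove an exact form of this statement and use it to decide when \eqref{FP} is well-posed.

Our starting point is the theorem of D\"oring, Gonon, Pr\"omel and Reichmann \cite[Thm.~4.1]{DGPR}, which was motivated by the Skorokhod embedding problem \cite{DGPR2}. It gives existence and uniqueness of probability solutions when $\D$ is an algebra and $\sigma(t,x)=H(x)\tilde\sigma(t,x)$. Here $H$ has to be regular for $M$, and $\tilde\sigma$ has to be locally Lipschitz in time and locally bounded away from zero and infinity. Moreover, either $\sigma$ is bounded, or $M$ is recurrent, $H$ is locally bounded and all functions $\sigma\A f$ belong to $C_0$. We replace these sufficient conditions by three characterizations.
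\begin{itemize}
 \item For \emph{every Borel coefficient} and every fixed $\mu_0$, equation \eqref{FP} has a least solution if and only if \eqref{TC} is pathwise well-posed. If there is no explosion, the least solution is the only one. See Theorem~\ref{thm:main}.
 \item Let $\sigma$ be locally bounded and continuous in time, and suppose that locally it can decrease in time by at most a constant factor. Then well-posedness for all $\mu_0$ is equivalent to unique solvability of the \emph{deterministic} equation \eqref{TC} along almost every path. See Theorem~\ref{thm:ES}~(ii).
 \item Under an additional one-sided Osgood condition in time, the criterion becomes explicit. Up to one exceptional time for each $x$, the coefficient $\sigma(t,x)$ has to vanish exactly when $s\mapsto1/\sigma(t,M_s)$ is not integrable near $0$ for the process started at $x$. See Theorem~\ref{thm:ES}~(iii).
\end{itemize}
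The last statement contains \cite[Thm.~4.1]{DGPR}, and it allows the zero set of $\sigma$ to move. For bounded $\sigma$, the algebra $\D$ may be replaced by any core of a Feller generator. Examples show that the Osgood condition is sharp and that the deterministic criterion fails for general Borel coefficients. When explosion occurs there may be further solutions, in which mass enters from infinity. We do not classify those.

For \textit{time-homogeneous} coefficients, the model for our explicit criterion is the theorem of Engelbert and Schmidt \cite{ES} on Brownian motion. It was extended to symmetric stable processes by Zanzotto \cite{Za} and by Baguley, D\"oring and Kyprianou \cite{BDK}. The description of the critical set through path integrals appears in the latter work. Sufficient conditions for more general processes can be found in \cite[Chap.~6]{EK}, \cite{KrS} and \cite{Kuehn}. These results concern processes rather than forward equations.

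For \textit{time-inhomogeneous} coefficients and $\A=\Delta$, uniqueness is known under square-integrability conditions on the solutions \cite{BR}. Solutions which are merely measures are usually treated by superposition principles. These hold under global integrability or growth conditions, see \cite{Ku98,KS} for abstract operators on algebras, \cite{Fi,Tr,BRS} for diffusions and \cite{RXZ} for non-local operators on $\R^d$. They reduce the question to uniqueness for a martingale problem, but do not decide it.

Our main tool is a superposition principle without growth conditions which produces the time-change directly. It rests on a space-time Markov chain that advances, at each step, either calendar time or the process $M$. The construction is related to Rost's embedding method \cite{Ro}. Its limit is identified with the help of ideas from Ambrosio's superposition principle \cite[Sec.~8.2]{AGS} and from the compactness theorem of Baxter and Chacon \cite{BC}. We also use the Yamada--Watanabe coupling in the form given by Kurtz \cite{Ku14}, and the device of passing to the maximum and minimum of two solutions, which is familiar from one-dimensional stochastic differential equations \cite{LG}.

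\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:TC} studies the time-change equation. The main results are stated and proved in Section~\ref{sec:FP}, which ends with counterexamples. Appendix~\ref{sec:app} supplies two lemmas needed for the superposition principle.

\section{Setting, Definitions and Assumptions}\label{sec:setting}

Let $E$ be a locally compact, complete, separable metric space. The letter $K$ always denotes a compact subset of $E$. We write $E^\Delta=E\cup\{\Delta\}$ for the one-point compactification, with $\Delta$ isolated if $E$ is compact. Functions on $E$ are given the value $0$ at $\Delta$. The space of RCLL paths is $D_E[0,\infty)$, its coordinate process is $Z$, and $w_\infty:=\Delta$ for every path $w$. We write $\nu(g)$ for an integral, $\nu Q$ for the action of a kernel on a measure, and $\|\cdot\|$ for the supremum norm. We use the conventions $1/0=\infty$ and $0\cdot\infty=0$.

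Fix $t_0\in(0,\infty)$ and a Borel function $\sigma\colon[0,\infty)\times E\to[0,\infty)$ such that $\sigma_t:=\sigma(t,\cdot)$ vanishes for $t\ge t_0$. Let $\D$ be a dense subspace of $C_0(E)$, let $\A\colon\D\to C_0(E)$ be linear, and let $\mu_0$ be a probability measure on $E$.

\begin{definition}
A \emph{solution} of \eqref{FP} is a measurable family $(p_t)_{t\in[0,t_0]}$ of sub-probability measures on $E$ which satisfies
\begin{equation}\label{int}
 \int_0^{t_0}p_t\big(\sigma_t(|\A f|+\one_K)\big)\dd t<\infty\qquad\text{for all }f\in\D\text{ and all }K,
\end{equation}
as well as \eqref{FP}. It is a \emph{probability solution} if $p_t(E)=1$ for all $t$. It is the \emph{least solution} if $p_t\le q_t$ for all $t$ and all solutions $q$.
\end{definition}

A \emph{solution along} $w\in D_E[0,\infty)$ is a non-decreasing function $\tau\colon[0,t_0]\to[0,\infty]$ satisfying \eqref{TC} with $w$ in place of $M$. It is automatically continuous. Its inverse $T(s):=\inf\{r:\tau(r)\ge s\}$ satisfies $T(\tau(r))=r$ wherever $\dot\tau(r)>0$. Hence, for Borel $g\ge0$,
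\begin{equation}\label{sub}
 \int_{\tau(t)}^{\tau(t')}g(T(s),s)\dd s=\int_t^{t'}g(r,\tau(r))\,\dot\tau(r)\dd r ,
\end{equation}
where $\dot\tau:=0$ on $\{\tau=\infty\}$. The same rule holds for every continuous non-decreasing $\tau$ which is locally absolutely continuous on $\{\tau<\infty\}$.

\begin{definition}
A \emph{basis} is a probability space with a filtration $(\F_s)$ satisfying the usual conditions and an adapted $E$-valued RCLL process $M$, such that $M_0\sim\mu_0$ and
\begin{equation}\label{MP}
 f(M_s)-\int_0^s\A f(M_v)\dd v\quad\text{is an $(\F_s)$-martingale for every }f\in\D.
\end{equation}
A \emph{time-change} on this basis is a family $(\tau(t))_{t\in[0,t_0]}$ of stopping times which is almost surely a solution along $M$. Its marginals are the measures on $E$ given by $p^\tau_t(g):=\E[g(M_{\tau(t)})]$. It is \emph{integrable} if $p^\tau$ satisfies \eqref{int}. Equation \eqref{TC} is \emph{pathwise well-posed} if an integrable time-change exists on some basis and any two integrable time-changes on a common basis agree almost surely.
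\end{definition}

By \eqref{sub}, every time-change satisfies
\begin{equation}\label{occ}
 \E\int_0^{\tau(t)}g(M_s)\dd s=\int_0^tp^\tau_r(\sigma_rg)\dd r\qquad\text{for Borel }g\ge0.
\end{equation}

\subsection{Assumptions}

The first assumption is in force throughout. The others are invoked explicitly.

\begin{assumption}[The operator]\label{ass:A}
There are $h_n\in\D$ with $(h_n,\A h_n)\to(1,0)$ boundedly and pointwise, and the RCLL-martingale problem for $\A$ is well-posed for every initial law. Moreover, one of the following holds:
\begin{itemize}
 \item[(a)] $\D$ is an algebra;
 \item[(b)] the closure of $\A$ generates a Feller semigroup and $\sigma$ is bounded.
\end{itemize}
\end{assumption}

With alternative (a) this is \cite[Assumption~2.7]{DGPR}. Let $P_x$ be the law of the solution started at $x$, and let $\E_x$ be its expectation. Differentiating $\E_x[f(Z_s)]$ at $s=0$ gives the maximum principle: $\A f(x)\le0$ if $f$ is maximal at $x$. We use two standard consequences of well-posedness.
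\begin{itemize}
 \item \emph{Strong Markov property} \cite[Chap.~4, Sec.~4]{EK}. The map $x\mapsto P_x$ is Borel. For any stopping time $\xi$ on any basis, the conditional law of $M_{\xi+\cdot}$ given $\F_\xi$ is $P_{M_\xi}$ on $\{\xi<\infty\}$.
 \item \emph{Continuation} (\cite[Chap.~4, Lem.~5.16]{EK}, \cite[Lem.~4.6]{DGPR}). Suppose an adapted $E$-valued RCLL process satisfies \eqref{MP} up to a finite stopping time $\xi$. Then, on an extended space, it agrees on $[0,\xi]$ with a solution of the martingale problem.
\end{itemize}

\begin{assumption}[Local boundedness]\label{ass:L}
The function $\sigma$ is bounded on $[0,t_0]\times K$ for every $K$. Either $\D\subset C_c(E)$, or $\sigma\A f$ is bounded for every $f\in\D$.
\end{assumption}

The second half of this assumption only serves to make the integrals in \eqref{FP} converge.

\begin{assumption}[Dependence on time]\label{ass:T}
\leavevmode
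\begin{itemize}
 \item[(i)] For every $x$, the function $\sigma(\cdot,x)$ is continuous on $[0,t_0)$.
 \item[(ii)] For every $K$ and $S<t_0$ there is $L<\infty$ with $\sigma(r,x)\le L\sigma(t,x)$ for $0\le r\le t\le S$ and $x\in K$.
\end{itemize}
\end{assumption}

\begin{assumption}[One-sided Osgood condition]\label{ass:O}
For every $K$ and $S<t_0$ there are a bounded Borel function $c\colon[0,S]\to[1,\infty)$ and a continuous non-decreasing function $\omega\colon(0,\infty)\to(0,\infty)$ with $\int_0^1\mathrm{d}u/\omega(u)=\infty$ such that
\begin{equation}\label{Osg}
 c(r)\sigma(r,x)\le\big(1+\omega(t-r)\big)\,c(t)\sigma(t,x),\qquad 0\le r<t\le S,\ x\in K.
\end{equation}
\end{assumption}

Assumption~\ref{ass:O} implies Assumption~\ref{ass:T}~(ii). It holds whenever $\sigma$ is non-decreasing in time. More generally, it holds if $\sigma(r,x)\le e^{V(t)-V(r)}\sigma(t,x)$ for $r<t$ and some non-decreasing $V\ge0$, as one sees by taking $c=e^V$.

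\begin{assumption}[Non-explosion]\label{ass:N}
There is a Borel function $\bar\sigma\colon E\to[0,\infty)$ with $\sigma_t\le\bar\sigma$ for all $t$ and $\int_0^\infty\bar\sigma(Z_s)^{-1}\dd s=\infty$, $P_x$-a.s., for every $x$.
\end{assumption}

This holds if $\sigma$ is bounded. It also holds if $\sigma$ is locally bounded and almost every path spends infinite time in some compact set.

Now suppose Assumption~\ref{ass:T}~(ii) holds, and put $\gamma:=1/\sigma$. With $\sup\emptyset:=0$, define
\begin{align*}
 z(x)&:=\sup\{t\in[0,t_0):\sigma(t,x)=0\},\\
 \beta(w)&:=\sup\Big\{t\in[0,t_0):\int_0^\varepsilon\gamma(t,w_s)\dd s=\infty\text{ for all }\varepsilon>0\Big\}.
\end{align*}
Both sets are initial intervals, because an RCLL path stays in a compact set during a bounded time interval. The suprema may thus be restricted to rational $t$. Hence $\beta$ is measurable with respect to the germ $\sigma$-field at $0$. By the Markov property for the right-continuous filtration, $\beta$ is $P_x$-a.s.\ equal to the constant
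\[
 b(x):=\E_x[\beta(Z)].
\]
The function $b$ is Borel, and for every stopping time $\xi$ we have
\begin{equation}\label{beta}
 \beta(M_{\xi+\cdot})=b(M_\xi)\quad\text{a.s.\ on }\{\xi<\infty\}.
\end{equation}
Informally, a particle at $x$ \emph{may} rest until time $z(x)$, and it \emph{must} rest until time $b(x)$. The following term is taken from \cite{ES}.

\begin{definition}
Let $N_t:=\{x\in E:b(x)<t,\ \sigma(t,x)=0\}$. A solution $\tau$ along $w$ is \emph{fundamental} if $w_{\tau(t)}\notin N_t$ for a.e.\ $t\in[0,t_0]$. A solution $p$ of \eqref{FP} is \emph{fundamental} if $p_t(N_t)=0$ for a.e.\ $t\in[0,t_0]$.
\end{definition}

If $z\le b$, then $N_t$ is empty for $t<t_0$, so that all solutions are fundamental.

\begin{example}
Let $\sigma(t,x)=((t-R(x))^+)^\alpha$ for $t<t_0$, with $\alpha>0$ and a continuous function $R\colon E\to[0,\infty)$. Assumptions~\ref{ass:L}--\ref{ass:N} hold. Right-continuity of the paths gives $b=z=R\wedge t_0$, whatever the operator $\A$.
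\end{example}

\begin{example}
Let $\A$ generate a recurrent L\'evy process and let $\D=C_c^\infty(\R^d)$. Then Assumptions~\ref{ass:A}, \ref{ass:L} and \ref{ass:N} hold for every locally bounded $\sigma$, with no restriction on its growth or on its regularity in space.
\end{example}

\section{Time-Changes with Degenerate Time-Dependent Rates}\label{sec:TC}

\subsection{From Time-Changes to the Fokker--Planck Equation}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
 \item[(i)] If $\tau$ is an integrable time-change, then $p^\tau$ solves \eqref{FP}.
 \item[(ii)] The minimum and the maximum of two solutions along $w$ are solutions along $w$. The same holds for integrable time-changes on a common basis.
 \item[(iii)] Under Assumption~\ref{ass:L}, every time-change is integrable.
 \item[(iv)] Under Assumption~\ref{ass:N}, every time-change satisfies $\tau(t_0)<\infty$ a.s.
\end{itemize}
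\end{lemma}

\begin{proof}
\textit{(i)} For $f\in\D$, optional sampling gives
\[
 \E[f(M_{\tau(t)});\tau(t)\le s]+\E[f(M_s);\tau(t)>s]=\mu_0(f)+\E\int_0^{\tau(t)\wedge s}\A f(M_v)\dd v.
\]
As $s\to\infty$, the first term tends to $p^\tau_t(f)$. By \eqref{int} and \eqref{occ}, the last term tends to $\int_0^tp^\tau_r(\sigma_r\A f)\dd r$. Thus the second term converges too. Its limit is zero, because $f\in C_0(E)$ and $\int_0^\infty\P(M_s\in K,\tau(t)>s)\dd s<\infty$ for every $K$.

\textit{(ii)} A non-decreasing $\tau$ with $\tau(0)=0$ is a solution exactly when, for every $R<\infty$, the function $\tau\wedge R$ is absolutely continuous with derivative $\sigma(t,w_{\tau(t)})\one_{\{\tau(t)<R\}}$. This property is preserved by minima and maxima, since two absolutely continuous functions have equal derivatives almost everywhere on the set where they agree. Integrability is preserved by \eqref{occ}.

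\textit{(iii)} Only the integrability of $\sigma|\A f|$ in the case of an algebra $\D\subset C_c(E)$ needs proof. By density, choose $h\in\D$ with $h^2\ge|f|$, and let $K$ be its support. Outside $K$, the functions $h^2\pm f$ attain their minimum $0$, so that $|\A f|\le\A(h^2)$ there. Hence $|\A f|\le\A(h^2)+C\one_K$ on $E$ for some $C$. Optional sampling and \eqref{occ} give
\[
 \E\int_0^{\tau(t_0)\wedge s}|\A f|(M_v)\dd v\le\|h\|^2+Ct_0\sup_{[0,t_0]\times K}\sigma\qquad\text{for all }s.
\]

\textit{(iv)} By \eqref{sub}, $\int_0^{\tau(t_0)}\bar\sigma(M_s)^{-1}\dd s\le t_0$.
\end{proof}

The next lemma is the Yamada--Watanabe coupling, cf.\ \cite{Ku14}.

\begin{lemma}\label{lem:couple}
Two time-changes $\tau_1,\tau_2$ can be realized on a common basis in such a way that the laws of $(M,\tau_1)$ and $(M,\tau_2)$ are preserved and $\tau_1,\tau_2$ are conditionally independent given $M$.
\end{lemma}

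\begin{proof}
The law of $M$ is the same on both bases, so the conditionally independent coupling exists. On the original basis, the path $\tau_i\wedge s$ is $\F_s$-measurable. By the Markov property, $\E[G_i(\tau_i\wedge s)\,|\,M]$ is therefore a function of $M_{\cdot\wedge s}$ for bounded Borel $G_i$. In the coupling, the same is true of $\E[G_1(\tau_1\wedge s)G_2(\tau_2\wedge s)\,|\,M]$. Thus \eqref{MP} holds for the filtration generated by $(M_{\cdot\wedge s},\tau_1\wedge s,\tau_2\wedge s)$ and, by right-continuity, for its usual augmentation. All $\tau_i(t)$ are stopping times for the latter.
\end{proof}

\subsection{Constructing Fundamental and Extremal Time-Changes}

For a path $w$, $r\in[0,t_0)$ and $t\in(0,t_0)$, set
\[
 \rho_r:=\sup\Big\{s\ge0:\int_0^s\gamma(r,w_v)\dd v<\infty\Big\},\qquad\rho(t):=\sup_{r<t}\rho_r.
\]
Under Assumption~\ref{ass:T}~(ii), $\rho_r$ is non-decreasing in $r$. Hence, for $w=M$, all $\rho_r$ and $\rho(t)$ are stopping times.

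A \emph{subsolution} along $w$ is a continuous non-decreasing function $\tau\colon[0,t_0]\to[0,\infty]$ with $\tau(0)=0$ which is locally absolutely continuous on $\{\tau<\infty\}$ and satisfies $\dot\tau(t)\le\sigma(t,w_{\tau(t)})$ a.e. The next lemma isolates the probabilistic input, so that the subsequent arguments can be carried out path by path.

\begin{lemma}\label{lem:good}
Suppose Assumption~\ref{ass:T}~(ii) holds. There is a set $\Gamma\subset D_E[0,\infty)$ with $M\in\Gamma$ a.s.\ such that the following holds for every $w\in\Gamma$.
\begin{itemize}
 \item[(i)] If $s<\rho(t)$, then $b(w_s)<t$.
 \item[(ii)] Every subsolution $\tau$ satisfies $\tau\le\rho$ on $(0,t_0)$. Moreover, $b(w_{\tau(t)})\ge t$ for a.e.\ $t$ with $\tau(t)=\rho(t)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We work on the canonical basis.

\textit{(i)} For rational $r$, the random set $\{s<\rho_r:b(M_s)>r\}$ is optional. Suppose it is non-empty with positive probability. By the optional section theorem \cite[IV.84]{DM}, it then contains the graph of a stopping time $\xi$ with $\P(\xi<\infty)>0$. On $\{\xi<\infty\}$ we have $\beta(M_{\xi+\cdot})\le r<b(M_\xi)$, which contradicts \eqref{beta}. So all these sets are a.s.\ empty, and (i) follows.

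\textit{(ii)} If $t<t_0$ and $\tau(t)<\infty$, then \eqref{sub} and Assumption~\ref{ass:T}~(ii) give
\begin{equation}\label{block}
 \int_0^{\tau(t)}\gamma(t,w_s)\dd s\le\int_0^t\gamma(t,w_{\tau(r)})\sigma(r,w_{\tau(r)})\dd r<\infty.
\end{equation}
Thus $\tau(t)\le\rho_t$ for all such $t$, and continuity of $\tau$ yields $\tau\le\rho$.

By \eqref{beta} and Fubini's theorem, almost every path satisfies $\beta(w_{\rho(t)+\cdot})=b(w_{\rho(t)})$ for a.e.\ $t$ with $\rho(t)<\infty$. Consider such a path and such a $t$, and suppose that $\tau(t)=\rho(t)$ and $b(w_{\rho(t)})<t$. Together with \eqref{block}, this makes $\gamma(t,w_\cdot)$ integrable on $[0,\rho(t)+\varepsilon]$ for some $\varepsilon>0$. Hence $\rho(t+)>\rho(t)$, which can happen for only countably many $t$.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose Assumptions~\ref{ass:L} and \ref{ass:T} hold, $b\le z$ and $w\in\Gamma$. Let $\sigma^k\ge\sigma$ be Borel functions on $[0,t_0)\times E$ such that
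\begin{itemize}
 \item they are bounded on each $[0,t_0)\times K$, uniformly in $k$;
 \item $\sigma^k(t_k,x)\to\sigma(t,x)$ whenever $t_k\to t<t_0$;
 \item $\sigma^k(t,x)>0$ whenever $t>b(x)$.
\end{itemize}
Let $\tau_k$ be a solution along $w$ for the coefficient $\sigma^k$, and let $\tau_k\to\tau$ pointwise. Then $\tau$ is a fundamental solution along $w$ for $\sigma$.
\end{lemma}

\begin{proof}
For each $R$, the functions $\tau_k\wedge R$ are uniformly Lipschitz, so $\tau\wedge R$ is Lipschitz. Let $T_k$ and $T$ be the inverses. Then $T_k(s)\to T(s)$ for all but countably many $s<\tau(t_0)$. Fix $0<t<t'<t_0$ with $\tau(t')<\infty$. For large $k$, \eqref{sub} gives
\begin{equation}\label{leb}
 \int_{\tau_k(t)}^{\tau_k(t')}\frac{\mathrm{d}s}{\sigma^k(T_k(s),w_s)}=\mathrm{Leb}\{r\in[t,t']:\sigma^k(r,w_{\tau_k(r)})>0\}.
\end{equation}
The integrands, extended by zero, converge a.e.\ to $\one_{(\tau(t),\tau(t'))}(s)\gamma(T(s),w_s)$. The integral of this limit is $\int_t^{t'}q(r)\dd r$, where $q(r):=\dot\tau(r)\gamma(r,w_{\tau(r)})$. By Fatou's lemma it is at most $t'-t$. Hence $q\le1$ a.e.\ on $\{\tau<\infty\}$, and $\tau$ is a subsolution.

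Suppose $\tau(t)<\rho(t)$, and choose $t'>t$ and $s'$ with $\tau(t')<s'<\rho(t)$. For large $k$ we have $\tau_k(t')<s'$. By Lemma~\ref{lem:good}~(i), the right-hand side of \eqref{leb} then equals $t'-t$. Since $T_k(s)\in[t,t']$ on the domain of integration, the integrands are bounded by $L\gamma(t,w_s)$, which is integrable on $[0,s']$. Dominated convergence gives $\int_t^{t'}q(r)\dd r=t'-t$. By Lebesgue's differentiation theorem, $q=1$ a.e.\ on $\{\tau<\rho\}$. In other words, $\dot\tau(t)=\sigma(t,w_{\tau(t)})>0$ a.e.\ on this set.

For almost every other $t$ with $\tau(t)<\infty$, Lemma~\ref{lem:good}~(ii) gives $t\le b(w_{\tau(t)})\le z(w_{\tau(t)})$. In particular $w_{\tau(t)}\notin N_t$. Continuity in time gives $\sigma(t,w_{\tau(t)})=0$, and $\dot\tau(t)=0$ because $\tau$ is a subsolution.
\end{proof}

\begin{proposition}\label{prop:ex}
Suppose Assumptions~\ref{ass:L} and \ref{ass:T} hold, and fix a basis.
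\begin{itemize}
 \item[(i)] If $b\le z$, there is a time-change which is almost surely fundamental.
 \item[(ii)] If $b=z$, the pointwise infimum $\tau_-$ and supremum $\tau_+$ of all solutions along $M$ are time-changes.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{(i)} For $k\ge1$ and $t\ge0$, put
\[
 \gamma_k(t,x):=\inf_{r\in[0,t_0)\cap\mathbb{Q}}\big\{(\gamma(r,x)\wedge k)+k|t-r|\big\}.
\]
These functions are Borel, $k$-Lipschitz in $t$ and non-decreasing in $k$. On $[0,t_0)\times E$, the functions $\sigma^k:=1/\gamma_k$ are strictly positive and satisfy $\sigma\le\sigma^k\le1\vee\sup_r\sigma_r$. Since $\gamma(\cdot,x)$ is continuous from $[0,t_0)$ to $(0,\infty]$, we have $\gamma_k(t_k,x)\to\gamma(t,x)$ whenever $t_k\to t<t_0$. So the $\sigma^k$ meet the requirements of Lemma~\ref{lem:limit}.

Picard iteration gives a unique solution of
\begin{equation}\label{Tk}
 T_k(s)=\int_0^s\gamma_k(T_k(v),M_v)\dd v,\qquad s\ge0.
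\end{equation}
It is adapted and locally bi-Lipschitz. Gronwall's lemma applied to $(T_k-T_{k+1})^+$ shows that $T_k\le T_{k+1}$. Hence the stopping times $\tau_k(t):=\inf\{s:T_k(s)\ge t\}$ solve \eqref{TC} for $\sigma^k$ and decrease to stopping times $\tau(t)$. Lemma~\ref{lem:limit} completes the proof of (i).

\textit{(ii)} Let $w\in\Gamma$. Since $b=z$, Lemma~\ref{lem:limit} applies with $\sigma^k=\sigma$. The set of solutions along $w$ is thus closed under pointwise limits. It is non-empty by the proof of (i), and it is closed under minima and maxima. Choose monotone sequences of solutions converging to $\tau_-$ and $\tau_+$ at rational times. Their limits are solutions, and by continuity of solutions these limits equal $\tau_-$ and $\tau_+$.

Next, every finite solution on an interval $[0,t_1]$ extends to $[0,t_0]$. Indeed, continue it from $t_1$ with the coefficients $\sigma^k$ of (i). The continuations decrease in $k$, and Lemma~\ref{lem:limit} applies to $\sigma\one_{\{t<t_1\}}+\sigma^k\one_{\{t\ge t_1\}}$.

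Consequently, for finite $s$, we have $\tau_-(t)\le s$ if and only if some solution on $[0,t]$ satisfies $\tau(t)\le s$. Likewise, $\tau_+(t)\ge s$ if and only if some solution on an interval $[0,t_1]\subset[0,t]$ satisfies $\tau(t_1)=s$. Both conditions involve only $w_{\cdot\wedge s}$. They describe projections of Borel sets, which are analytic and hence universally measurable. Since the filtration is complete and right-continuous, $\tau_\pm(t)$ are stopping times.
\end{proof}

\subsection{A Comparison Principle}

\begin{proposition}\label{prop:comp}
Suppose Assumption~\ref{ass:O} holds. Let $\tau_1,\tau_2$ be solutions along $w\in\Gamma$, and let $\tau_2$ be fundamental. Then $\tau_1\le\tau_2$.
\end{proposition}

\begin{proof}
Otherwise $\tau_2(S)<\tau_1(S)$ for some $S<t_0$. Let $a$ be the last time before $S$ at which the two functions agree. On $(a,S]$ we have $\tau_2<\tau_1\le\rho$, so that $b(w_{\tau_2(t)})<t$ by Lemma~\ref{lem:good}. Since $\tau_2$ is fundamental, $\dot\tau_2(t)=\sigma(t,w_{\tau_2(t)})>0$ for a.e.\ $t\in(a,S]$.

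Let $T$ be the inverse of $\tau_1$, and put $y(t):=T(\tau_2(t))$ for $t\in(a,S]$. Then $a<y(t)<t$ and $\tau_1(y(t))=\tau_2(t)$. Take $c$ and $\omega$ from Assumption~\ref{ass:O} for $S$ and a compact set containing $w_s$ for all $s\le\tau_2(S)$. We apply \eqref{sub} first to $\tau_1$ and then to $\tau_2$, and finally use \eqref{Osg}:
\begin{align*}
 \int_a^{y(t)}\frac{\mathrm{d}r}{c(r)}
 &\ge\int_{\tau_2(a)}^{\tau_2(t)}\frac{\mathrm{d}s}{c(T(s))\,\sigma(T(s),w_s)}\\
 &=\int_a^t\frac{\sigma(r,w_{\tau_2(r)})}{c(y(r))\,\sigma(y(r),w_{\tau_2(r)})}\dd r
 \ge\int_a^t\frac{1-\omega(r-y(r))}{c(r)}\dd r.
\end{align*}
It follows that
\[
 0<t-y(t)\le\|c\|\int_a^t\omega(r-y(r))\dd r=:\Phi(t).
\]
Thus $\Phi(a)=0$, $\Phi>0$ on $(a,S]$, and $\dot\Phi\le\|c\|\,\omega(\Phi)$ a.e. This gives $\int_0^{\Phi(S)}\mathrm{d}u/\omega(u)\le\|c\|(S-a)$, a contradiction.
\end{proof}

\section{Well-Posedness Criteria for the Fokker--Planck Equation}\label{sec:FP}

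Our first main result needs only Assumption~\ref{ass:A}. In particular, if $\D$ is an algebra, the coefficient is an arbitrary Borel function.

\begin{theorem}\label{thm:main}
For every initial law $\mu_0$, the following hold.
\begin{itemize}
 \item[(i)] For every solution $p$ of \eqref{FP} there is an integrable time-change $\tau$ with $p^\tau_t\le p_t$ for all $t\in[0,t_0]$.
 \item[(ii)] Equation \eqref{FP} has a least solution if and only if \eqref{TC} is pathwise well-posed. In that case the integrable time-change $\tau$ is a.s.\ a function of $M$, and the least solution is $p^\tau$.
 \item[(iii)] Equation \eqref{FP} has exactly one solution, and this is a probability solution, if and only if \eqref{TC} is pathwise well-posed and $\tau(t_0)<\infty$ a.s.
\end{itemize}
Under Assumption~\ref{ass:N}, equality holds in (i) and every solution is a probability solution. Then \eqref{FP} has exactly one probability solution if and only if \eqref{TC} is pathwise well-posed.
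\end{theorem}

The second result makes this criterion explicit.

\begin{theorem}\label{thm:ES}
Suppose Assumptions~\ref{ass:L}, \ref{ass:T} and \ref{ass:N} hold.
\begin{itemize}
 \item[(i)] Equation \eqref{FP} has a solution for every $\mu_0$ if and only if $b\le z$.
 \item[(ii)] Equation \eqref{FP} has exactly one solution for every $\mu_0$ if and only if, for every $x$, equation \eqref{TC} is uniquely solvable along $P_x$-almost every path. In that case $b=z$.
 \item[(iii)] Let Assumption~\ref{ass:O} hold as well. Then \eqref{FP} has exactly one solution for every $\mu_0$ if and only if $b=z$. If merely $b\le z$, it has exactly one fundamental solution for every $\mu_0$.
\end{itemize}
Without Assumption~\ref{ass:N}, these statements remain true with ``exactly one'' replaced by ``a least''.
\end{theorem}

For a Borel function $H\colon E\to[0,\infty)$, put
\[
 I(H):=\Big\{x\in E:P_x\Big(\int_0^\varepsilon H(Z_s)^{-1}\dd s=\infty\text{ for all }\varepsilon>0\Big)=1\Big\}.
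\]

\begin{corollary}\label{cor}
Suppose Assumptions~\ref{ass:L}, \ref{ass:T} and \ref{ass:O} hold. Let $\sigma=H\tilde\sigma$ on $[0,t_0)\times E$, where $\tilde\sigma$ lies between positive constants on each set $[0,S]\times K$ with $S<t_0$.
\begin{itemize}
 \item[(i)] Under Assumption~\ref{ass:N}, equation \eqref{FP} has exactly one probability solution for every $\mu_0$ if and only if $\{H=0\}=I(H)$.
 \item[(ii)] Let $\tilde\sigma$ lie between positive constants on all of $[0,t_0)\times E$. Then, for every $\mu_0$, equation \eqref{FP} has exactly one solution, and this is a probability solution, if and only if
 \[
  \{H=0\}=I(H)\quad\text{and}\quad\int_0^\infty H(Z_s)^{-1}\dd s=\infty,\ P_x\text{-a.s., for every }x.
 \]
\end{itemize}
\end{corollary}

\begin{remark}
Corollary~\ref{cor}~(i) contains \cite[Thm.~4.1]{DGPR}. There, on each $[0,S]\times K$, the function $\tilde\sigma$ is $C_1$-Lipschitz in time and bounded below by $C_2>0$. So Assumptions~\ref{ass:T} and \ref{ass:O} hold, with $c=1$ and $\omega(u)=C_1u/C_2$. Each of the alternatives \cite[Assumptions~2.11 and 2.13]{DGPR} implies Assumptions~\ref{ass:L} and \ref{ass:N}. Finally, regularity of $H$ means that $\int_0^sH(Z_v)^{-1}\dd v$ becomes infinite at the first entrance time of $\{H=0\}$, and that $H(Z)$ vanishes at this time. Considering the case in which this time is zero gives $\{H=0\}=I(H)$.
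\end{remark}

The rest of the section is arranged as follows.
\begin{itemize}
 \item Section~\ref{sub:sup} proves the superposition principle, Theorem~\ref{thm:main}~(i).
 \item Section~\ref{sub:proofs} combines it with Section~\ref{sec:TC} to obtain the remaining statements.
 \item Section~\ref{sub:ex} examines the hypotheses.
\end{itemize}

\subsection{From the Fokker--Planck Equation to a Time-Change}\label{sub:sup}

We work on $E_0:=[0,\infty)\times E$ with the Markov kernels
\[
 U_\lambda g(t,x):=\int_0^\infty\lambda e^{-\lambda r}g(t+r,x)\dd r,\qquad
 Q_\lambda g(t,x):=\int_0^\infty\lambda e^{-\lambda s}\,\E_x[g(t,Z_s)]\dd s
\]
and $W_\lambda:=U_\lambda Q_\lambda$, where $\lambda>0$. All of these kernels commute. We also regard $Q_\lambda$ as a kernel on $E$.

To cope with unbounded rates, we parametrize the graph of the time-change by $u=t+\tau(t)$. Let $\Lambda$ be the set of non-decreasing $1$-Lipschitz functions on $[0,\infty)$ which vanish at $0$. It is compact for locally uniform convergence. A \emph{schedule} is a $\Lambda$-valued random variable $\ell$ on a basis such that every $\ell(u)$ is a stopping time. Its space-time position is $Y_u:=(u-\ell(u),M_{\ell(u)})$.

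\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Put $p_t:=p_{t_0}$ for $t>t_0$. On $E_0$, define
\[
 \pp:=\mathrm{d}t\,p_t(\mathrm{d}x),\qquad\mm:=\sigma\pp,\qquad\pi:=\pp+\mm,\qquad\theta:=\frac{\sigma}{1+\sigma},\qquad\nu_0:=\delta_0\otimes\mu_0.
\]
By \eqref{int}, $\pi$ is a Radon measure. Note that $\mm=\theta\pi$. We will find a schedule with $\dot\ell=\theta(Y)$ whose occupation measure is at most $\pi$.

\smallskip
\textit{Step 1: a space-time inequality.} For fixed $t$, let
\[
 m:=\int_0^t\lambda e^{-\lambda(t-r)}\sigma_rp_r\dd r,\qquad\bar p:=\int_0^t\lambda e^{-\lambda(t-r)}p_r\dd r.
\]
Integration by parts in \eqref{FP} gives $m(\A f)=\lambda p_t(f)-\lambda\bar p(f)-\lambda e^{-\lambda t}\mu_0(f)$ for $f\in\D$. By Lemma~\ref{lem:res},
\[
 m+p_tQ_\lambda\ge(m+\bar p+e^{-\lambda t}\mu_0)Q_\lambda.
\]
Integration in $t$ yields
\begin{equation}\label{key}
 \mm U_\lambda+\pp Q_\lambda\ge(\pi+\lambda^{-1}\nu_0)W_\lambda.
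\end{equation}
Let $0\le\chi\in C_c(E_0)$. The functions $U_\lambda\chi$ vanish outside a fixed compact set, and the functions $Q_\lambda\chi$ vanish outside a fixed set of finite $\pp$-measure. Both converge boundedly and pointwise to $\chi$ as $\lambda\to\infty$. Hence \eqref{key} shows that $\pi W_\lambda$ is Radon and that
\begin{equation}\label{piW}
 \limsup_{\lambda\to\infty}\pi(W_\lambda\chi)\le\pi(\chi).
\end{equation}

\textit{Step 2: smoothing.} Let $k\in\mathbb{N}$ and $\lambda>k$. Multiplied by $1-k/\lambda$, the convolution of the exponential densities with rates $\lambda$ and $k$ equals $k(e^{-kr}-e^{-\lambda r})$. This increases to $ke^{-kr}$ as $\lambda\uparrow\infty$. Therefore
\[
 (1-k/\lambda)\,\mm U_\lambda W_k\uparrow\mm W_k,\qquad(1-k/\lambda)\,\pp Q_\lambda W_k\uparrow\pp W_k.
\]
The limits are Radon, so the convergence holds in total variation on compact sets. We can thus choose $\lambda=\lambda_k>k$ such that the measures
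\[
 \mm_k:=\mm U_\lambda W_k,\qquad\pp_k:=\pp Q_\lambda W_k
\]
satisfy $\mm_k-\mm W_k\to0$ and $\pp_k-\pp W_k\to0$ in total variation on every compact set. Put $\pi_k:=\mm_k+\pp_k$, and let $a_k\colon E_0\to[0,1]$ be a Borel density of $\mm_k$ with respect to $\pi_k$.

We claim that, for $\chi$ as above and continuous $\phi\colon E_0\to[0,1]$,
\begin{equation}\label{smooth}
 \limsup_{k\to\infty}\pi_k(\chi)\le\pi(\chi),\qquad\limsup_{k\to\infty}\pi_k(\chi|a_k-\phi|)\le\pi(\chi|\theta-\phi|).
\end{equation}
The first bound follows from \eqref{piW}. For the second, observe that
\[
 \pi_k(\chi|a_k-\phi|)=|\mm W_k-\phi\cdot(\pi W_k)|(\chi)+o(1)\le\pi(g_k)+o(1),
\]
where $g_k(y):=\int\chi(y')|\theta(y)-\phi(y')|\,W_k(y,\mathrm{d}y')$. We have $0\le g_k\le W_k\chi$, and pointwise $g_k\to\chi|\theta-\phi|$ and $W_k\chi\to\chi$. Fatou's lemma for $W_k\chi-g_k$, combined with \eqref{piW}, proves the claim.

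\smallskip
\textit{Step 3: a Markov chain.} Fix $k$ and $\lambda=\lambda_k$. Take a basis carrying the following $\F_0$-measurable random variables, independent of each other and of $M$:
\begin{itemize}
 \item $t_1$ and $s_1$, each a sum of two independent exponential variables with rates $\lambda$ and $k$;
 \item $e_1,e_2,\dots$, exponential with rate $\lambda$, and $v_1,v_2,\dots$, uniform on $(0,1)$.
\end{itemize}
For $j\ge1$, define recursively
\[
 y_j:=(t_j,M_{s_j}),\quad\iota_j:=\one_{\{v_j<a_k(y_j)\}},\quad s_{j+1}:=s_j+\iota_je_j,\quad t_{j+1}:=t_j+(1-\iota_j)e_j.
\]
By induction, $s_j$ is a stopping time and $y_j$ is $\F_{s_j}$-measurable. The pair $(e_j,v_j)$ is independent of $y_j$. So the strong Markov property shows that $y_j$ has law $\nu_0W_\lambda W_k\Pi^{j-1}$, where
\[
 \Pi g:=a_kQ_\lambda g+(1-a_k)U_\lambda g.
\]
Now $\pi_k\Pi=\mm_kQ_\lambda+\pp_kU_\lambda=\pi W_\lambda W_k$. Applying $W_k$ to \eqref{key} therefore gives
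\[
 \lambda\pi_k\ge\nu_0W_\lambda W_k+\lambda\pi_k\Pi.
\]
By iteration, the sum of the laws of all $y_j$ is at most $\lambda\pi_k$.

Put $u_j:=t_j+s_j$. These variables are $\F_0$-measurable, since $u_{j+1}-u_j=e_j$. Let $\bar Y^k_u:=y_j$ for $u\in[u_j,u_{j+1})$, and read $g(\bar Y^k_u)$ as $0$ for $u<u_1$. For Borel $g\ge0$ we obtain
\begin{equation}\label{dom}
 \E\int_0^\infty g(\bar Y^k_u)\dd u=\lambda^{-1}\sum_{j\ge1}\E[g(y_j)]\le\pi_k(g).
\end{equation}
Let $\ell^k$ be the piecewise linear function with $\ell^k(0)=0$ and $\ell^k(u_j)=s_j$. On $\{u<u_1\}$, the value $\ell^k(u)$ is $\F_0$-measurable. On $\{u_j\le u<u_{j+1}\}$, it equals $s_j+\iota_j(u-u_j)$, which is $\F_{s_j}$-measurable and at least $s_j$. So $\ell^k$ is a schedule. Let $Y^k$ be its space-time position.

For $g\in C_c(E_0)$, let $\delta_g$ be the modulus from Lemma~\ref{lem:cpt}. The strong Markov property at the times $s_j$ gives, for every $\varepsilon>0$,
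\[
 \E|g(Y^k_u)-g(\bar Y^k_u)|\le\|g\|\,\P(u<u_1)+\delta_g(\varepsilon)+2\|g\|e^{-\lambda\varepsilon}.
\]
Here $e^{-\lambda\varepsilon}$ bounds the probability that the last $u_j\le u$ is smaller than $u-\varepsilon$. Consequently,
\begin{equation}\label{close}
 \lim_{k\to\infty}\E\int_0^R|g(Y^k_u)-g(\bar Y^k_u)|\dd u=0\qquad\text{for every }R<\infty.
\end{equation}
Finally, with $d_j:=(u_{j+1}\wedge R)-(u_j\wedge R)$,
\begin{equation}\label{mart}
 \int_0^R\chi(\bar Y^k_u)\big(\dot\ell^k(u)-a_k(\bar Y^k_u)\big)\dd u=\sum_{j\ge1}\chi(y_j)\big(\iota_j-a_k(y_j)\big)d_j.
\end{equation}
The $j$-th summand is centered given $M$, $t_1$, $s_1$, all $e_i$ and $v_1,\dots,v_{j-1}$. So the summands are orthogonal, and the second moment of \eqref{mart} is at most
\[
 \|\chi\|^2\sum_{j\ge1}\P(u_j<R)\,\E[e_j^2]\le2\|\chi\|^2(1+\lambda R)\lambda^{-2}.
\]
This tends to zero as $k\to\infty$.

\smallskip
\textit{Step 4: the limit.} Let $\ell$ be a limit schedule as in Lemma~\ref{lem:cpt}, with position $Y$. By \eqref{smooth}, \eqref{dom} and \eqref{close},
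\begin{equation}\label{domlim}
 \E\int_0^\infty g(Y_u)\dd u\le\pi(g)
\end{equation}
for $0\le g\in C_c(E_0)$, and hence for all Borel $g\ge0$. Using also that \eqref{mart} tends to zero in $L^2$, we find
\[
 \E\Big|\int_0^R\chi(Y_u)\big(\dot\ell(u)-\phi(Y_u)\big)\dd u\Big|\le\pi(\chi|\theta-\phi|).
\]
By \eqref{domlim}, replacing $\phi$ by $\theta$ on the left costs at most another $\pi(\chi|\theta-\phi|)$. This quantity can be made arbitrarily small by the choice of $\phi$. Since $R$ and $\chi$ are arbitrary, almost surely $\dot\ell(u)=\theta(Y_u)$ for a.e.\ $u$.

\smallskip
\textit{Step 5: the time-change.} The function $\kappa(u):=u-\ell(u)$ satisfies $\dot\kappa=1/(1+\sigma(Y))>0$ and $\dot\ell=\sigma(Y)\dot\kappa$ a.e. In particular, it is strictly increasing. Put $\tau(t):=\ell(\kappa^{-1}(t))$ for $t<\kappa(\infty)$, and $\tau(t):=\infty$ otherwise. Note that $\ell(\infty)=\infty$ if $\kappa(\infty)<\infty$. The substitution $r=\kappa(u)$ shows that $\tau$ solves \eqref{TC}. Moreover, $\{\tau(t)\le s\}=\{\ell(t+s)\le s\}\in\F_s$. Thus $\tau$ is a time-change.

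For Borel $g\ge0$ vanishing outside $[0,t_0]\times E$, the same substitution and \eqref{domlim} give
\[
 \int_0^{t_0}p^\tau_t(g(t,\cdot))\dd t=\E\int_0^\infty g(Y_u)(1-\theta(Y_u))\dd u\le\pp(g).
\]
Hence $\tau$ is integrable, and $p^\tau_t(f)\le p_t(f)$ for a.e.\ $t$ whenever $0\le f\in C_0(E)$. Both $p$ and $p^\tau$ solve \eqref{FP}, and $\D$ is dense. So both sides are continuous in $t$, and the inequality holds for every $t$.
\end{proof}

\subsection{Proofs of the Well-Posedness Criteria}\label{sub:proofs}

\begin{proof}[Proof of the remaining parts of Theorem~\ref{thm:main}]
Suppose \eqref{TC} is pathwise well-posed. By Lemma~\ref{lem:couple}, all integrable time-changes have the same marginals $p^\tau$. These form a solution by Lemma~\ref{lem:basic}~(i), and it is the least one by part (i). Two copies of $\tau$ which are conditionally independent given $M$ coincide. Hence $\tau$ is a.s.\ a function of $M$.

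Conversely, let $p$ be the least solution. By part (i), $p=p^\tau$ for an integrable time-change $\tau$. Let $\tau'$ be any integrable time-change, and realize both on a common basis. By Lemma~\ref{lem:basic}, $p^{\tau\wedge\tau'}$ is a solution, so it dominates $p^\tau$. Then \eqref{occ} gives
\[
 \E\int_0^{\tau(t)}\one_K(M_s)\dd s\le\E\int_0^{\tau(t)\wedge\tau'(t)}\one_K(M_s)\dd s<\infty\qquad\text{for all }K\text{ and }t.
\]
This forces $\tau\le\tau'$ a.s. Therefore $p^{\tau'}_t(E)=\P(\tau'(t)<\infty)\le p_t(E)$. Since $p^{\tau'}_t\ge p_t$, we conclude that $p^{\tau'}=p$. So all integrable time-changes have the same marginals.

Now let $\tau_1,\tau_2$ be integrable time-changes on a common basis. Applying \eqref{occ} to their minimum and their maximum gives
\[
 \E\int_{\tau_1(t)\wedge\tau_2(t)}^{\tau_1(t)\vee\tau_2(t)}\one_K(M_s)\dd s=0\qquad\text{for all }K\text{ and }t.
\]
Hence $\tau_1=\tau_2$ a.s., and (ii) is proved.

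A sub-probability measure which dominates a probability measure is equal to it. This gives (iii) and, together with Lemma~\ref{lem:basic}~(iv), the final assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ES}]
Under Assumption~\ref{ass:N}, all solutions are probability solutions. It is therefore enough to prove the version with least solutions. By Lemma~\ref{lem:basic}~(iii), every time-change is integrable.

\textit{(i)} If $b\le z$, Proposition~\ref{prop:ex}~(i) and Lemma~\ref{lem:basic}~(i) provide a solution. Suppose instead that $z(x)<b(x)$ for some $x$. Along $P_x$-a.e.\ path, $\rho$ vanishes on $(0,b(x))$, and so does every solution by Lemma~\ref{lem:good}~(ii). This is incompatible with $\sigma(t,x)>0$ for $t\in(z(x),b(x))$. Thus, along $P_x$-a.e.\ path, \eqref{TC} has no solution. By Theorem~\ref{thm:main}~(i), equation \eqref{FP} has no solution for $\mu_0=\delta_x$.

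\textit{(ii)} Suppose \eqref{TC} is uniquely solvable along $P_x$-a.e.\ path for every $x$. The argument just given shows that $b\le z$, so a time-change exists for every $\mu_0$. The set of paths admitting two solutions is analytic and $P_x$-null for all $x$. It is therefore null for $\int P_x\,\mu_0(\mathrm{d}x)$. Hence \eqref{TC} is pathwise well-posed, and Theorem~\ref{thm:main}~(ii) applies.

Conversely, suppose \eqref{FP} has a least solution for every $\mu_0$. Then $b\le z$ by (i), and \eqref{TC} is pathwise well-posed for every $\mu_0$. Assume that $b(x)<t_1<z(x)$ for some $x$ and $t_1$, and take $\mu_0=\delta_x$. The shifted coefficient $\sigma(t_1+\cdot,\cdot)$ satisfies Assumptions~\ref{ass:L} and \ref{ass:T} with horizon $t_0-t_1$. Its associated functions are $(b-t_1)^+\le(z-t_1)^+$, so it has a time-change $\tilde\tau$. Since $\sigma(\cdot,x)=0$ on $[0,t_1]$, the family $\tilde\tau((t-t_1)^+)$ is a time-change for $\sigma$. It rests at $x\in N_t$ for $t\in(b(x),t_1)$, so it differs from the fundamental time-change on the same basis. This contradiction shows that $b=z$. By Proposition~\ref{prop:ex}~(ii) and pathwise uniqueness, $\tau_-=\tau_+$ a.s., which is the assertion.

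\textit{(iii)} Necessity of $b=z$ is part of (ii). If $b=z$, all solutions along a path are fundamental. Propositions~\ref{prop:ex} and \ref{prop:comp} then show that \eqref{TC} is pathwise well-posed.

Finally, let $b\le z$, and let $\tau$ be the time-change from Proposition~\ref{prop:ex}~(i). Then $p^\tau$ is fundamental. If $p$ is any fundamental solution, Theorem~\ref{thm:main}~(i) gives $p\ge p^{\tau'}$ for some time-change $\tau'$. By Fubini's theorem, $\tau'$ is a.s.\ fundamental. Lemma~\ref{lem:couple} and Proposition~\ref{prop:comp} give $p^{\tau'}=p^\tau$, so $p^\tau$ is least among the fundamental solutions.
\end{proof}

\begin{remark}
The uniqueness argument uses neither local boundedness nor continuity. If Assumptions~\ref{ass:O} and \ref{ass:N} hold and $z\le b$, then Theorem~\ref{thm:main}, Lemma~\ref{lem:couple} and Proposition~\ref{prop:comp} show that \eqref{FP} has at most one solution.
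\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $z=t_0\one_{\{H=0\}}$ and $b=t_0\one_{I(H)}$. In view of Theorem~\ref{thm:ES}, only the necessity of the divergence condition in (ii) remains to be shown. We may assume $b=z$.

Let $\tilde\sigma\ge\varepsilon>0$, and suppose that $\int_0^\infty H(Z_s)^{-1}\dd s$ is finite with positive $P_x$-probability. By the Markov property at a large time, there is $y\in E$ such that this integral is smaller than $\varepsilon t_0$ with positive $P_y$-probability. Take $\mu_0=\delta_y$. Since $\gamma_k\le1/(\varepsilon H)$ on $[0,t_0)\times E$, on that event none of the functions $T_k$ in \eqref{Tk} reaches $t_0$. So the time-change of Proposition~\ref{prop:ex}~(i) has $\tau(t_0)=\infty$ with positive probability. Its marginals form a solution which is not a probability solution.
\end{proof}

\subsection{Sharpness of the Assumptions}\label{sub:ex}

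All formulas for coefficients below refer to $t<t_0$. In the first two examples, $E=\R$, $\D=C_c^\infty(\R)$, $\A f=f'$ and $\mu_0=\delta_0$. Then \eqref{TC} is the general scalar equation $\dot\tau=\sigma(t,\tau)$.

\begin{example}[The Osgood condition is sharp]
Let $\omega$ be continuous, concave and non-decreasing, with $\omega(0)=0$ and $\int_0^1\mathrm{d}u/\omega(u)<\infty$. Put
\[
 \sigma(t,x):=1+\min\{1,\omega((x-t)^+)\}.
\]
Assumptions~\ref{ass:L}, \ref{ass:T} and \ref{ass:N} hold, and $b=z=0$. By subadditivity of $\omega$, inequality \eqref{Osg} holds with this $\omega$ and $c=1$. Define $y$ by $\int_0^{y(t)}\mathrm{d}u/(1\wedge\omega(u))=t$. Then $(\delta_t)$ and $(\delta_{t+y(t)})$ are two different solutions of \eqref{FP}. Since $\sigma$ is non-increasing in time, the direction of \eqref{Osg} cannot be reversed either.
\end{example}

\begin{example}[Existence needs continuity in time]\label{ex:dead}
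Let $\sigma_*(t,x):=2$ for $x<t$ and $\sigma_*(t,x):=1/2$ for $x\ge t$. This coefficient is non-decreasing in time, and $b=z=0$. For a local solution $\tau$, the function $y(t)=\tau(t)-t$ satisfies $y\dot y\le0$ a.e. Hence $y=0$, which contradicts the equation. By Theorem~\ref{thm:main}~(i), equation \eqref{FP} has no solution.
\end{example}

\begin{example}[The deterministic criterion fails for Borel coefficients]
Let $E=\R\times\mathbb{Z}$, $\D=C_c^\infty(E)$, $t_0=2$, $\mu_0=\delta_{(0,0)}$ and
\[
 \A f(x,n):=\partial_xf(x,n)+h(x)\big(f(x,n+1)-f(x,n)\big),
\]
where $h\ge0$ is a non-zero smooth function supported in $(0,1/2)$. Then $M_s=(s,n_s)$, where $n_s$ is constant from time $1/2$ on and $0<\P(n_{1/2}=0)<1$.

Start from the coefficient equal to $2$ for $x\ge t$ and to $1/2$ for $x<t$. It admits exactly the two solutions $2t$ and $t/2$. For $n=0$, replace it on the square $(1,\frac12)+[0,\frac1{10}]^2$ by the translate of $\sigma_*$ to the corner $(1,\frac12)$. By Example~\ref{ex:dead}, the slow solution now survives exactly when $n_{1/2}\ne0$. For a time-change, however, the choice between the two branches is $\F_0$-measurable and hence independent of $n_{1/2}$. So $2t$ is the only time-change. Thus \eqref{FP} has exactly one solution, although \eqref{TC} has two solutions with positive probability.

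Now make the same replacement also for $n\ne0$, at the corner $(\frac14,\frac12)$. The fast solution then survives exactly when $n_{1/2}=0$. So \eqref{TC} is uniquely solvable along almost every path, but there is no time-change, and \eqref{FP} has no solution. Related phenomena for stochastic differential equations are described in \cite{SW}.
\end{example}

\begin{example}[Explosion]
Let $E=\R\times\{0,1\}$, $\D=C_c^\infty(E)$, $\A=\partial_x$, $\sigma=1+x^2$ and $t_0=2$. Assumptions~\ref{ass:L}--\ref{ass:O} hold, and $b=z=0$. Let $\Theta$ be uniform on $(0,1)$. For $i=0$ and $i=1$, the laws of $(\tan(\Theta+t),\,i\one_{\{\Theta+t>\pi/2\}})$ give two different probability solutions with the same initial law. So without Assumption~\ref{ass:N}, a least solution need not be the only one.
\end{example}

\appendix

\section{Auxiliary results for the superposition principle}\label{sec:app}

We use Echeverr\'ia's theorem in the following form, see \cite{Ech} and \cite[Chap.~4, Thms.~9.17 and 3.6]{EK}. Let $F$ be a compact metric space, and let $\mathcal{G}$ be a linear operator from a dense subalgebra of $C(F)$ to $C(F)$ which satisfies the positive maximum principle and $\mathcal{G}1=0$. Suppose a probability measure $\mu$ satisfies $\mu(\mathcal{G}h)=0$ for all $h$ in the domain. Then the martingale problem for $\mathcal{G}$ has a stationary RCLL solution with marginal law $\mu$.

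The restarting device in the next proof is standard, cf.\ \cite[Chap.~4, Sec.~9]{EK} and \cite{KS}. The weight $\psi$ allows us to apply it to infinite measures.

\begin{lemma}\label{lem:res}
Let $\alpha_0,\alpha_1$ be finite measures and let $m$ be a Radon measure on $E$. In case (b) of Assumption~\ref{ass:A}, let $m$ be finite. Suppose that $\A f\in L^1(m)$ and $m(\A f)=\alpha_1(f)-\alpha_0(f)$ for all $f\in\D$. Then, for every $\lambda>0$,
\[
 \lambda m+\alpha_1Q_\lambda\ge(\lambda m+\alpha_0)Q_\lambda.
\]
\end{lemma}

\begin{proof}
In case (b), the hypothesis extends to the closure $\bar\A$. For $g\in C_0(E)$, take $f=Q_\lambda g$. Then $\bar\A f=\lambda(Q_\lambda g-g)$, and the assertion follows with equality. From now on, let $\D$ be an algebra.

\smallskip
\textit{Step 1: a weight.} Choose a countable set $\{f_k\}\subset\D$, closed under products, such that the pairs $(f_k,\A f_k)$ are uniformly dense in the graph of $\A$. Its span $\D_0$ is an algebra. Let $\psi_0$ be a strictly positive, continuous, $m$-integrable function. Choose $c_k>0$ so small that $\psi_1:=\psi_0+\sum_kc_k|\A f_k|$ converges uniformly and in $L^1(m)$. Since $\psi_1m$ is finite, there is a continuous function $v\ge1$ with $1/v\in C_0(E)$ and $m(v\psi_1)<\infty$. For $\chi\in C_c(E)$ with $0\le\chi\le1$, put
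\[
 \psi:=\lambda\chi+(1-\chi)v\psi_1,\qquad\B f:=\A f/\psi.
\]
Then $\psi$ is continuous, strictly positive and $m$-integrable, and $\B$ maps $\D_0$ into $C_0(E)$.

Let $\Psi(s):=\int_0^s\psi(Z_r)\dd r$, with $\Psi^{-1}(t):=\infty$ for $t\ge\Psi(\infty)$. Define a sub-Markov kernel on $E$ by
\[
 Q_\psi g(x):=\E_x\int_0^\infty e^{-\Psi(s)}\psi(Z_s)g(Z_s)\dd s=\int_0^\infty e^{-t}\,\E_x[g(Z_{\Psi^{-1}(t)})]\dd t.
\]
For $f\in\D_0$, integration by parts in \eqref{MP} gives
\[
 \E_x[e^{-\Psi(s)}f(Z_s)]=f(x)-\E_x\int_0^se^{-\Psi(r)}\psi(Z_r)(f-\B f)(Z_r)\dd r.
\]
The right-hand side converges as $s\to\infty$. For each $\varepsilon>0$ we have $|f|\le\varepsilon+C_\varepsilon\psi$, and $s\mapsto\E_x[e^{-\Psi(s)}\psi(Z_s)]$ is integrable. So the limit is zero, that is, $Q_\psi(f-\B f)=f$. The finite measures
\[
 \nu:=\psi m+\alpha_1Q_\psi,\qquad\eta:=\psi m+\alpha_0
\]
therefore satisfy
\begin{equation}\label{resolv}
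 \nu(f-\B f)=\eta(f),\qquad f\in\D_0.
\end{equation}
We will show that $\nu\ge\eta Q_\psi$. We may assume that $\eta\ne0$.

\smallskip
\textit{Step 2: a stationary process.} Add masses at $\Delta$ and divide by a common constant, so that $\nu$ and $\eta$ become probability measures on $E^\Delta$. Extend $\B$ to $\D_1:=\D_0+\R\subset C(E^\Delta)$ by $\B1:=0$. Then \eqref{resolv} holds on $\D_1$. For functions $h$ on $E^\Delta\times\{-1,1\}$ with $h(\cdot,\pm1)\in\D_1$, set
\[
 \mathcal{G}h(x,i):=\B h(\cdot,i)(x)+\eta(h(\cdot,-i))-h(x,i).
\]
This operator satisfies the positive maximum principle. By \eqref{resolv}, each $\mathcal{G}h$ has integral zero under $\nu\otimes\frac12(\delta_{-1}+\delta_1)$. Echeverr\'ia's theorem yields a stationary RCLL solution $(V,J)$ with $V_t\sim\nu$.

Let $\zeta_0:=0$, and let $\zeta_1<\zeta_2<\dots$ be the jump times of $J$. Suppose $\zeta_n<\infty$ a.s., and write $V'_t:=V_{\zeta_n+t}$ and $\zeta:=\zeta_{n+1}-\zeta_n$. For $f\in\D_1$, apply optional sampling to the test functions $f(x)\one_{\{i=\pm1\}}$. This shows that
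\[
 f(V'_t)\one_{\{t<\zeta\}}-\int_0^{t\wedge\zeta}(\B f-f)(V'_r)\dd r
 \quad\text{and}\quad
 f(V'_\zeta)\one_{\{t\ge\zeta\}}-\eta(f)\,(t\wedge\zeta)
\]
are martingales. Taking $f=1$ in the first one shows that $\zeta$ is standard exponential and independent of the past at $\zeta_n$. In particular, all $\zeta_n$ are finite. The second martingale shows that $V_{\zeta_{n+1}}\sim\eta$.

Let $L_t:=e^t\one_{\{t<\zeta\}}$. Integration by parts in the first martingale shows that $L_t$ and $L_t\big(f(V'_t)-\int_0^t\B f(V'_r)\dd r\big)$ are martingales. Hence, for $n\ge1$ and under $\P':=\P(\,\cdot\,|\,\zeta>t)$, the process $(V'_r)_{r\le t}$ solves the martingale problem for $\B$ with initial law $\eta$.

\smallskip
\textit{Step 3: comparison with $M$.} Let $0\le g\in C_c(E)$. We claim that
\begin{equation}\label{lower}
 \E'[g(V'_t)]\ge\int_E\E_x[g(Z_{\Psi^{-1}(t)})]\,\eta(\mathrm{d}x).
\end{equation}
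Condition on $V'_0\in E$. Let $O\subset E$ be open and relatively compact, and put $\kappa:=t\wedge\inf\{r:V'_r\notin O\}$. On $[0,\kappa]$, introduce the new time $s=\int_0^r\psi(V'_{r'})^{-1}\dd r'$. Let $\xi$ be its value at $r=\kappa$, which is bounded. By optional sampling, the reparametrized process satisfies \eqref{MP} up to time $\xi$ for $f\in\D_0$, and hence for all $f\in\D$. Inserting the functions $h_n$ from Assumption~\ref{ass:A} and taking expectations shows that $V'_\kappa\in E$ a.s.

We can therefore continue the reparametrized process to a solution $M$ of the martingale problem for $\A$ with initial law $\eta(\,\cdot\,|E)$. Computed along $M$, we have $\xi=\Psi^{-1}(\kappa)\le\Psi^{-1}(t)$. Suppose $\Psi^{-1}(t)<\infty$ and $M$ stays in $O$ on $[0,\Psi^{-1}(t)]$. Then $V'_\kappa=M_\xi\in O$. By right-continuity this forces $\kappa=t$, so that $V'_t=M_{\Psi^{-1}(t)}$. Taking expectations on this event and letting $O\uparrow E$ proves \eqref{lower}.

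Multiply \eqref{lower} by $e^{-t}$ and integrate in $t$. This gives $\E\int_{\zeta_n}^{\zeta_{n+1}}g(V_r)\dd r\ge\eta Q_\psi(g)$ for $n\ge1$. By stationarity,
\[
 n\,\eta Q_\psi(g)\le\E\int_0^{\zeta_{n+1}}g(V_r)\dd r\le n\,\nu(g)+\|g\|\,\E|\zeta_{n+1}-n|.
\]
The last expectation is $O(\sqrt n)$. Hence $\nu\ge\eta Q_\psi$ on $E$, that is,
\[
 \psi m+\alpha_1Q_\psi\ge(\psi m+\alpha_0)Q_\psi.
\]

\textit{Step 4: removing the weight.} Let $\chi$ run through a sequence which is eventually equal to $1$ on each compact set. Then $\psi$ is eventually equal to $\lambda$ on each compact set. So for every path and every $t$, eventually $\Psi^{-1}(t)=t/\lambda$. Thus $Q_\psi g\to Q_\lambda g$ boundedly and pointwise. Test the last inequality with $0\le g\in C_c(E)$. Dominated convergence on the left and Fatou's lemma on the right complete the proof.
\end{proof}

The second lemma is a variant of the compactness theorem for stopping times in \cite{BC}.

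\begin{lemma}\label{lem:cpt}
\leavevmode
\begin{itemize}
 \item[(i)] For $g\in C_c(E_0)$, the modulus
 \[
  \delta_g(\varepsilon):=\sup\big\{\E_x|g(t+r,Z_s)-g(t,x)|:(t,x)\in E_0,\ 0\le r,s\le\varepsilon\big\}
 \]
 tends to zero as $\varepsilon\downarrow0$.
 \item[(ii)] Let $\ell^k$ be schedules, possibly on different bases, with positions $Y^k$. There are a subsequence and a schedule $\ell$ with position $Y$ such that, for all $g_1,g_2\in C_c(E_0)$ and $R<\infty$,
 \[
  \E\Big|\int_0^R\big(g_1(Y^k_u)\dot\ell^k(u)+g_2(Y^k_u)\big)\dd u\Big|\longrightarrow\E\Big|\int_0^R\big(g_1(Y_u)\dot\ell(u)+g_2(Y_u)\big)\dd u\Big|.
 \]
\end{itemize}
\end{lemma}

\begin{proof}
\textit{(i)} For $f\in\D$ we have $|\E_x[f(Z_s)]-f(x)|\le s\|\A f\|$. By density, $\E_x[f(Z_s)]\to f(x)$ uniformly in $x$ as $s\downarrow0$, for every $f\in C_0(E)$. Applying this to $f$ and $f^2$ gives $\sup_x\E_x|f(Z_s)-f(x)|^2\to0$. It remains to approximate $g$ uniformly by finite sums of products of functions in $C_0([0,\infty))$ and $C_0(E)$.

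\textit{(ii)} The laws of $(M,\ell^k)$ on $D_E[0,\infty)\times\Lambda$ are tight, since the first marginal is fixed and $\Lambda$ is compact. Let $(M,\ell)$ be a limit in law along a subsequence. Because the first marginal is fixed, $\E[G(M)G'(\ell^k)]\to\E[G(M)G'(\ell)]$ for bounded Borel $G$ and continuous $G'$.

The path $\ell^k\wedge s$ is $\F_s$-measurable and depends continuously on $\ell^k$. So \eqref{MP} passes to the limit for the filtration generated by $(M_{\cdot\wedge s},\ell\wedge s)$, and then to its usual augmentation. We obtain a basis on which $\ell$ is a schedule.

For any schedule, replace $g_i(Y_u)$ by
\[
 \frac1\varepsilon\int_0^\varepsilon g_i\big(u-\ell(u),M_{\ell(u)+s}\big)\dd s.
\]
By the strong Markov property at $\ell(u)$, this changes the expectation in (ii) by at most $R(\delta_{g_1}(\varepsilon)+\delta_{g_2}(\varepsilon))$.

After this replacement, the integral is a bounded continuous function of $(M,\ell)$. Indeed, Skorokhod convergence implies convergence at almost every time, so the averaged integrands converge in $L^1([0,R])$. Convergence in $\Lambda$ implies weak-$*$ convergence of the derivatives in $L^\infty([0,R])$. Letting first $k\to\infty$ and then $\varepsilon\downarrow0$ proves (ii).
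\end{proof}

\end{document}
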